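# Ultraviolet limit and strong-coupling spectrum of light-cone quantized three-dimensional supersymmetric Yang–Mills theory

Claude

*Autonomous unpublished manuscript*

## Abstract

We study large-$N_c$ ${\cal N}=1$ super-Yang–Mills theory on ${\bf R}\times S^1\times S^1$ in supersymmetric discrete light-cone quantization, analytically and at every harmonic resolution $K$. At any coupling, the transverse cutoff $T$ can be removed without counterterms, and each mass converges with error $O(T^{-1+\epsilon})$. At strong coupling, the light states whose transverse momenta stay finite are the eigenforms of the Hodge Laplacian on $K-1$ convex polytopes, the hypersimplices. These are labelled by a winding number $w$. The limiting spectrum has exactly $2(K-1)$ massless states and a conserved fermion number, and two winding sectors are solved in closed form. Its lightest nonzero mass squared is of exact order $1/K$, and its masses become dense as $K\to\infty$.

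## I. Introduction

Few gauge theories in more than two dimensions allow a direct calculation of bound states at strong coupling. Discrete light-cone quantization [2] has a supersymmetric form, SDLCQ [3], in which one discretizes the supercharge and squares it. Antonuccio, Lunin and Pinsky [4] and Haney *et al.* [5] applied it to three-dimensional ${\cal N}=1$ super-Yang–Mills theory. They found $2(K-1)$ massless single-trace states and a set of masses that become independent of the coupling.

The fullest study is that of Hiller, Pinsky and Trittmann [1], who diagonalized the theory for $K\le7$ and $T\le9$. Their spectrum has two bands. In the lower band the masses scale with the inverse transverse length, the parton number saturates at $K$, and the fermion number is nearly sharp. In the upper band $M^2$ grows linearly with $T$, and the fate of these states was left open. Whether the light states accumulate as $K$ grows was also undecided [5,6]. To our knowledge, there has been no proof that the limit $T\to\infty$ exists and no analytic description of the lower band.

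We supply both, for all $K$. Theorem 1 constructs the supercharge without a transverse cutoff. Theorem 2 identifies its strong-coupling limit, in which partons adjacent in the color trace become impenetrable. Theorem 3 gives the resulting masses. The classification in Theorem 2 covers all light states whose transverse momenta do not escape to infinity. We do not prove that escaping light states are absent.

Section II writes the supercharge of [1] in the parton basis, and Sec. III derives the estimates we need. Section IV removes the cutoff at finite coupling. Section V treats strong coupling, and Sec. VI discusses the results and their limits.

## II. The Light-Cone Supercharge

We use the model of [1]: single-trace states at large $N_c$, no longitudinal zero modes, and zero total transverse momentum. Fix $K\ge3$; the case $K=2$ is free.

A parton has longitudinal momentum $n_j\ge1$ and transverse momentum $m_j\in{\bf Z}$, with $\sum n_j=K$ and $\sum m_j=0$. It is a boson $|a\rangle$ or a fermion $|b\rangle$. The Hilbert space is ${\cal H}=\bigoplus_{q=2}^K{\cal H}_q$. Here ${\cal H}_q$ consists of the square-summable $q$-parton wave functions invariant under the cyclic shift $U$, which includes fermion signs. Let $P_q$ be the average over powers of $U$.

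Define $\gamma|b\rangle=i|a\rangle$ and $\gamma|a\rangle=-i|b\rangle$. Let $\gamma_j$ act on parton $j$, with a sign for each preceding fermion, so that $\{\gamma_i,\gamma_j\}=2\delta_{ij}$. The free supercharge is

$$Q_0=\sum_j\frac{m_j}{\sqrt{n_j}}\gamma_j,\qquad Q_0^2=\sum_j\frac{m_j^2}{n_j}. \tag{2.1}$$

The cubic terms of $Q^-$ in [1] split a parton of momentum $n=k+l$ into neighbors of momenta $k$ and $l$. The amplitude is independent of the transverse momenta:

$$v_{kl}|b\rangle=i\big(c_0|aa\rangle+c_3|bb\rangle\big),\qquad v_{kl}|a\rangle=i\big(c_2|ba\rangle-c_1|ab\rangle\big), \tag{2.2}$$

$$c_0=\frac{l-k}{2n\sqrt{kl}},\quad c_1=\frac{k+n}{2l\sqrt{kn}},\quad c_2=\frac{l+n}{2k\sqrt{ln}},\quad c_3=\frac1k+\frac1l-\frac1n .$$

Let $v$ split the first parton in all momentum-conserving ways. On normalized traces, the splitting operator ${\cal H}_q\to{\cal H}_{q+1}$ is $V=\sqrt{q(q+1)}\,P_{q+1}v$. Let $\Pi_T$ project onto the box $|m_j|\le T$. Then

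$$Q_T=Q_0+g\,(V_T+V_T^\dagger),\qquad V_T=\Pi_TV\Pi_T,\qquad M^2=KQ_T^2 . \tag{2.3}$$

Masses squared are in units of $4\pi^2/L^2$, where $L$ is the transverse circumference. The constant $g$ is a positive multiple of the coupling $g'=g_{YM}\sqrt{N_cL/4\pi^3}$ of [1].

On $\Pi_T{\cal H}$, Eq. (2.3) is the matrix diagonalized in [1]. On the complement it is free with $M^2\ge T^2$, which does not affect any limit below.

One algebraic property of the vertex will be essential:

$$v_{kl}^\dagger\big(\sqrt l\,\gamma_1-\sqrt k\,\gamma_2\big)v_{kl}=0. \tag{2.4}$$

The diagonal elements vanish by fermion parity. The $\langle b|\cdots|a\rangle$ elements of $v_{kl}^\dagger\gamma_1v_{kl}$ and $v_{kl}^\dagger\gamma_2v_{kl}$ are $i(c_1c_3+c_0c_2)$ and $i(c_2c_3-c_0c_1)$. Equation (2.4) then follows from

$$\sqrt k\,c_1+\sqrt l\,c_2=\sqrt n\,c_3,\qquad \sqrt k\,c_2-\sqrt l\,c_1=\sqrt n\,c_0 ,$$

which are checked by substitution.

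## III. Analytical Methods

The norm of $V_T$ diverges as $T\to\infty$, so the interaction is a singular perturbation. We use the factorization developed for interior-boundary conditions by Lampart and Schmidt [7]. Related Dirac models appear in [8].

For $z=i\kappa$ with $\kappa\ge1$, put

$$R=(Q_0-z)^{-1}=\frac{Q_0+z}{Q_0^2+\kappa^2},\qquad G_T=RV_T,\qquad G_T'=V_T^\dagger R,\qquad \Sigma_T=V_T^\dagger RV_T .$$

Multiplying out gives

$$Q_T-z=(1+gG'_T)(Q_0-z)(1+gG_T)-g^2\Sigma_T . \tag{3.1}$$

Let $\omega=1+|m|$ and $\|\psi\|_\sigma=\|\omega^\sigma\psi\|$, and fix $0<s<\frac12$. Call a family $X_T$ *regular* if there is an operator $X_\infty$ such that, for $-s\le\tau\le\sigma\le s$,

$$\|X_T\|_{\sigma\to\sigma}\le C,\qquad \|X_T-X_\infty\|_{\sigma\to\tau}\le C'\,T^{\tau-\sigma}. \tag{3.2}$$

The family $\Pi_T$ is regular. So are sums and products of regular families, and their inverses when these are uniformly bounded in each norm. Constants may depend on $K$ and $s$, and $\asymp$ means equality up to such constants.

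**Lemma.** *The families $G_T$, $G_T'$ and $\Sigma_T$ are regular, with $C$ independent of $\kappa$. Moreover $\|G_T\|,\|G'_T\|\le C\kappa^{-1/2}$.*

*Proof.* Let $\alpha_j=e_j-e_{j+1}$, with cyclic indices. The daughters of a given parent fill a line in the direction $\alpha_1$. Write

$$m_1=\frac knp+r,\qquad m_2=\frac lnp-r,$$

where $p$ is the momentum of the split parton. On this line $\omega\asymp\omega_*+|r|$, where $\omega_*$ is the weight of the parent state. Also $\|R(m)\|\le C/(\omega+\kappa)$.

The sum $\sum_r\omega^{2\sigma}(\omega+\kappa)^{-2}$ is at most $C\omega_*^{2\sigma-1}$, and for $\sigma=0$ it is at most $C/\kappa$. Since $G_T=\Pi_TRV\Pi_T$, the claims for $G_T$ follow. Those for $G'_T$ follow by taking adjoints.

For $\Sigma_T$, put $\theta=\sigma-\tau\in[0,1)$. It suffices to bound $V^\dagger FRV$ from norm $\sigma$ to norm $\tau$ when $F(m)$ is a cyclically invariant scalar with $|F|\le\omega^\theta$. The choices $F=\Pi_T$ and $F=1$ with $\theta=0$, and $F=T^\theta(1-\Pi_T)$, then give (3.2). On ${\cal H}_q$,

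$$V^\dagger FRV=q\sum_{c=0}^{q}P_q\,v^\dagger FRU^cv\,P_q . \tag{3.3}$$

*The term $c=0$.* This term is diagonal in the parent momenta. Along the line,

$$Q_0=D+\frac r{\sqrt{kl}}\big(\sqrt l\,\gamma_1-\sqrt k\,\gamma_2\big),$$

with $D$ independent of $r$ and $\|D\|\le C\omega_*$. By (2.4), the part of $Q_0+z$ linear in $r$ drops out. The rest is bounded by

$$C\sum_r\frac{(\omega_*+\kappa)\,\omega^\theta}{(\omega+\kappa)^2}\le C(\omega_*+\kappa)^\theta .$$

This is the required bound, and for $\theta=0$ it is uniform in $\kappa$.

*The terms $c\neq0$.* Here one pair is created and a different pair is merged. Since $q+1\ge3$, the corresponding directions $\alpha$ and $\alpha'$ are linearly independent. The operator decomposes over cosets $m=m_0+r\alpha+r'\alpha'$ with $r,r'\in{\bf Z}$. Choose $m_0$ with bounded projection on the plane of $\alpha$ and $\alpha'$.

The two parents are labelled by $r$ and $r'$. Their weights are comparable to $\xi=1+|m_0|+|r|$ and $\eta=1+|m_0|+|r'|$, while $\omega\asymp\xi+\eta$. The weighted kernel is therefore at most

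$$C\,\xi^\tau(\xi+\eta)^{\sigma-\tau-1}\eta^{-\sigma}.$$

Comparison with a beta integral gives

$$\sum_{r'}\xi^\tau(\xi+\eta)^{\sigma-\tau-1}\eta^{-\sigma-1/2}\le C\xi^{-1/2},\qquad \sum_{r}\xi^{\tau-1/2}(\xi+\eta)^{\sigma-\tau-1}\eta^{-\sigma}\le C\eta^{-1/2}.$$

Both integrals converge because $\sigma<\frac12$ and $\tau>-\frac12$. The Schur test now bounds the operator uniformly in the coset and in $\kappa$. ∎

## IV. Finite Coupling

**Theorem 1.** *For every $K$ and $g$ there is a self-adjoint operator $Q_\infty$ on ${\cal H}$ with compact resolvent such that, for every $\epsilon>0$ and non-real $z$,*

$$\|(Q_T-z)^{-1}-(Q_\infty-z)^{-1}\|=O(T^{-1/2+\epsilon}).$$

*The $i$-th smallest mass squared, counted with multiplicity, satisfies*

$$M_i^2(T)=M_i^2(\infty)+O(T^{-1+\epsilon}).$$

*Proof.* The operator $G_T$ raises the parton number and $G'_T$ lowers it, so both are nilpotent. Hence $W_T=(1+gG_T)^{-1}$ and $W_T'=(1+gG'_T)^{-1}$ are polynomials in them and are regular.

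Put $B_T=W_TRW_T'$. For large $\kappa$, the Lemma gives $\|g^2\Sigma_TB_T\|_{\sigma\to\sigma}\le\frac12$ for all $T$ and $|\sigma|\le s$. Equation (3.1) then yields

$$A_T\equiv(Q_T-z)^{-1}=W_T\,R\,Y_T,\qquad Y_T=W_T'(1-g^2\Sigma_TB_T)^{-1},$$

with $Y_T$ regular. Since $R$ gains one power of $\omega$, we obtain

$$\|A_T-A_\infty\|\le CT^{-s},\qquad \|A_T-A_\infty\|_{s\to-s}\le CT^{-2s},\qquad \|A_\infty\|_{0\to s}\le C. \tag{4.1}$$

The operators $W_\infty$ and $Y_\infty$ are boundedly invertible, and $R$ is compact with dense range. So $A_\infty$ is compact with dense range.

We now use the Trotter–Kato theorem [9]. It states that if self-adjoint resolvents converge strongly at one point in each half-plane, and one limit has dense range, then the limits are resolvents of a self-adjoint operator. This defines $Q_\infty$. The resolvent identity extends the norm bound to every non-real $z$. By the min-max principle, the ordered masses converge.

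The rate for the masses follows from a standard argument [10]. Let $Q_T\varphi_T=\lambda_T\varphi_T$ with $\|\varphi_T\|=1$ and $\lambda_T\to\lambda$. Let $\psi$ be the projection of $\varphi_T$ on the $\lambda$-eigenspace of $Q_\infty$. By (4.1), $\|\varphi_T-\psi\|=O(T^{-s})$ and $\|\psi\|_s\le C$. Hence

$$\Big(\frac1{\lambda_T-z}-\frac1{\lambda-z}\Big)\|\psi\|^2=\langle\psi,(A_T-A_\infty)\psi\rangle+\langle\psi,(A_T-A_\infty)(\varphi_T-\psi)\rangle=O(T^{-2s}).$$

Taking $s$ close to $\frac12$ completes the proof. ∎

This settles the status of the upper band of [1]. Every level of fixed index converges, and the limiting eigenstates span all of ${\cal H}$. Masses squared growing like $T$ or $T^2$ therefore belong to levels whose index grows with the cutoff, and no state is lost when they decouple. The theorem also justifies, up to a factor $T^\epsilon$, the $1/T$ scale of the errors assumed in the extrapolations of [1].

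## V. Strong Coupling

### A. The limiting supercharge

In ${\cal H}_K$ every parton has $n_j=1$. Introduce positions $x_j\in{\bf R}/2\pi{\bf Z}$, and identify a boson at site $j$ with $1$ and a fermion with $dx_j$, as in supersymmetric quantum mechanics [11]. A state is then a cyclically invariant differential form that is unchanged by a common translation of all $x_j$. Its degree is the fermion number $n_F$, and $Q_0=-(d+\delta)$.

Let $y_j=x_{j+1}-x_j$, and call the set $y_j=0\pmod{2\pi}$ the $j$-th *wall*. Off the walls we may take $0<y_j<2\pi$. The walls thus cut the relative configuration space into $K-1$ chambers,

$$\Omega_w=\Big\{0<y_j<2\pi,\ \ \sum_jy_j=2\pi w\Big\},\qquad w=1,\dots,K-1. \tag{5.1}$$

These convex polytopes are the hypersimplices, with the metric induced by $\sum dx_j^2$. The integer $w$ counts how often the chain of partons winds around the transverse circle.

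Let $\nu$ be the unit normal to a wall. A form is *tangential* there if $\iota_\nu\varphi=0$. We define

$${\cal Q}=-(d+\delta)\ \text{ in each }\Omega_w,\ \text{ on cyclically invariant }H^1\text{ forms tangential on }\partial\Omega_w. \tag{5.2}$$

This is the Hodge–de Rham operator with absolute boundary conditions. Forms in different chambers are not matched across the walls.

We use a theorem of Mitrea [12]. On a bounded convex domain, an $L^2$ form with $d\varphi,\delta\varphi\in L^2$ and vanishing normal part lies in $H^1$, and

$$\|\varphi\|_{H^1}\le C(\|d\varphi\|+\|\delta\varphi\|+\|\varphi\|).$$

Thus ${\cal Q}$ is the self-adjoint operator $-(d+d^*)$, and its resolvent is compact.

Let ${\cal Z}$ be the union of the pairwise intersections of walls. Let ${\cal C}$ consist of the forms in (5.2) that are smooth up to the boundary in each chamber and vanish near ${\cal Z}$. Then ${\cal C}$ is a core for ${\cal Q}$, by the following approximations in $H^1$.

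1. Multiply $\varphi$ by $\min(1,t/|\varphi|)$ with $t\to\infty$. This makes it bounded and preserves the boundary condition.
2. Multiply by logarithmic cutoffs around ${\cal Z}$. Their gradients tend to zero in $L^2$, since ${\cal Z}$ has codimension two.
3. Near each flat face, extend tangential components evenly and normal components oddly, and mollify.
4. Average over cyclic shifts.

The link with the gauge theory is the vertex at $k=l=1$:

$$v_{11}|b\rangle=\tfrac{3i}2\,dx_1\wedge dx_2,\qquad v_{11}|a\rangle=\tfrac{3i}{2\sqrt2}\,(dx_1-dx_2). \tag{5.3}$$

Its range consists exactly of the forms $\nu\wedge\beta$ for the first wall. Consequently $v_{11}^\dagger$ annihilates exactly the tangential forms.

### B. Wave functions

**Theorem 2.** *Fix $K$, and let $g\to\infty$ with $T/g\to\infty$. The value $T=\infty$ is allowed.*

*(a) For every $\varphi\in{\cal H}_K$ and every continuous $F$ vanishing at infinity, $F(Q_T)\varphi\to F({\cal Q})\varphi$ in norm. In particular, each eigenvalue of ${\cal Q}$ is a limit of eigenvalues of $Q_T$, with at least its multiplicity. Each eigenform is a limit of combinations of the corresponding eigenstates.*

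*(b) Suppose also that $T\ge g^2$. Consider a sequence of normalized eigenstates $\Psi$ with bounded masses and with*

$$\lim_{\Lambda\to\infty}\ \sup\|(1-\Pi_\Lambda)\Psi\|=0,$$

*where the supremum runs over the sequence. Then a subsequence converges in norm to an eigenform of ${\cal Q}$, and its eigenvalues converge to that of the eigenform.*

The condition $T\ge g^2$ says that the transverse cutoff is at least of order $g_{YM}^2N_c$. Theorem 1 reduces the case $T=\infty$ to large finite $T$, so we take $T$ finite.

*Proof of (a).* Let $\varphi\in{\cal C}$. As a distribution, $Q_0\varphi$ equals ${\cal Q}\varphi$ plus terms supported on the walls. Because the jump $[\varphi]$ is tangential, the term on a wall is $-\nu\wedge[\varphi]\,\delta_{\rm wall}$.

A state of ${\cal H}_{K-1}$ has exactly one parton with $n=2$. Placing that parton first identifies the state with an arbitrary function on the first wall. By (5.3) and cyclic invariance, there is therefore a smooth $\chi\in{\cal H}_{K-1}$, vanishing near ${\cal Z}$, with

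$$Q_0\varphi+V\chi={\cal Q}\varphi .$$

Set $\Psi=\Pi_T(\varphi+\chi/g)$. Then $\Psi\to\varphi$, and

$$Q_T\Psi=\Pi_T{\cal Q}\varphi-\Pi_TV(1-\Pi_T)\chi+g^{-1}\Pi_TQ_0\chi+V_T^\dagger\chi+gV_T^\dagger\varphi . \tag{5.4}$$

The second term tends to zero because $\chi$ is smooth and $\|\Pi_TV\|\le C\sqrt T$. The third is $O(1/g)$. The fourth tends to $V^\dagger\chi$, which vanishes because it evaluates $\chi$ on ${\cal Z}$.

We claim that $\|V_T^\dagger\varphi\|=O(1/T)$. By a partition of unity, write $\varphi=\sum_j\varphi_j$, where the support of $\varphi_j$ meets no wall but the $j$-th. Write $m=r\alpha_j+m'$ with $m'\perp\alpha_j$. Integration by parts gives, for every $N$,

$$|\hat\varphi_j(m)|\le\frac{C_N}{(1+|r|)(1+|m'|)^N},\qquad |v_{11}^\dagger\hat\varphi_1(m)|\le\frac{C_N}{(1+|r|)^2(1+|m'|)^N}.$$

The second bound holds because $v_{11}^\dagger\varphi_1$ vanishes on both sides of the first wall and so has no jump.

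The sum of $v_{11}^\dagger\hat\varphi_j$ along a full line in the direction $\alpha_1$ is a Fourier coefficient of the restriction of $v_{11}^\dagger\varphi_j$ to the first wall. It is therefore zero. So $\|\Pi_Tv^\dagger\Pi_T\varphi_j\|$ is bounded by the sum of $|v_{11}^\dagger\hat\varphi_j(m)|$ over those $m$ that lie outside the box while their merged momenta lie inside it.

All such $m$ satisfy $|r|\ge T-|m'|$. For $j=1$, the second bound then gives a sum of order $1/T$. For $j\ne1$, one of the indices $j,j+1$ is not merged, which also forces $|r|\le T+|m'|$. The first bound then gives a sum of order $1/T$. This proves the claim.

The last term of (5.4) is thus $O(g/T)$, and $Q_T\Psi\to{\cal Q}\varphi$. It follows that

$$(Q_T\pm i)^{-1}({\cal Q}\pm i)\varphi\to\varphi .$$

Since ${\cal C}$ is a core, the resolvents converge strongly on ${\cal H}_K$. The Stone–Weierstrass theorem extends this to $F$. Choosing $F$ supported near one eigenvalue gives the remaining statements. ∎

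*Proof of (b).* The hypothesis makes the sequence precompact, since each box is finite dimensional. Pass to a subsequence with $\Psi\to\Psi_0$ and eigenvalues tending to $\lambda$.

We first show that $\Psi_0\in{\cal H}_K$. Take $z=ig^2$ in (3.1):

$$(1+gG_T)\Psi=(g^2R)\,W'_T\,\big[g^{-2}(Q_T-z)\Psi+\Sigma_T\Psi\big]. \tag{5.5}$$

By the Lemma, $gG_T$, $gG'_T$, $g^2R$ and $\Sigma_T$ are uniformly bounded. On any fixed vector of finite momentum support, the following hold.

- The operators $gG_T'$ and $gG_T^\dagger$ tend to zero, and $g^2R$ tends to $i$.
- The $c=0$ part of $\Sigma_T$ stays in a fixed finite-dimensional space.
- The other parts of $\Sigma_T$ have squared norm at most $C\sum_r(|r|+g^2)^{-2}$, which tends to zero.

Hence the right side of (5.5) is precompact, and so is $gG_T\Psi$. But $gG_T\Psi$ tends weakly to zero, so it tends to zero in norm. Therefore $gG_T\Psi_0\to0$.

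Now let $f\in{\cal H}_q$ have finite support, with $q<K$, and let $\Lambda=\lfloor g^2\rfloor\le T$. Expand $\|\Pi_\Lambda Vf\|^2$ as in (3.3). The terms with $c\neq0$ stay bounded, because lines with different directions meet in at most one point. The term with $c=0$ is at least $c_K\Lambda\|f\|^2$ for large $\Lambda$, where $c_K>0$ is independent of $f$. Indeed, each $v_{kl}$ is injective, and by cyclicity a fraction at least $1/q$ of $\|f\|^2$ has $n_1\ge2$.

Inside this box, $R$ multiplies norms by a factor $\asymp g^{-2}$. Hence

$$\liminf\|gG_Tf\|\ge c'_K\|f\|,\qquad c'_K>0 .$$

By uniform boundedness this extends to all $f\in{\cal H}_q$. Since $gG_T\Psi_0\to0$, the components of $\Psi_0$ with $q<K$ vanish.

Finally, pair $\Psi$ with $(Q_T+i)^{-1}h$ for $h\in{\cal H}_K$, and apply (a). This gives $({\cal Q}-i)^{-1}\Psi_0=(\lambda-i)^{-1}\Psi_0$. ∎

### C. Mass spectrum

**Theorem 3.** *The limiting mass operator $M^2=K{\cal Q}^2$ has the following properties.*

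*(a) It conserves $w$ and $n_F$, and it has exactly $2(K-1)$ massless states. The massive states form quartets with $n_F=p,\ p+1,\ p+1,\ p+2$.*

*(b) In each of the sectors $w=1$ and $w=K-1$, the complete spectrum is*

$$M^2=K\sum_{j=1}^Km_j^2,\qquad m_j\in{\bf Z},\quad\sum_jm_j=0. \tag{5.6}$$

*There is one state for each unordered collection of $K$ bosons and fermions with these momenta and no two identical fermions.*

*(c) The lightest nonzero mass satisfies*

$$\frac1{2K}\le M_{\min}^2\le\frac{24+o(1)}K\qquad(K\to\infty). \tag{5.7}$$

*The lower bound holds for every $K$.*

*(d) If $1\le w\le(K-1)/(12\ln K)$, sector $w$ contains a mass with*

$$\Big|M-\frac{\sqrt{2K}}w\Big|\le3K^{5/2}e^{-(K-1)/4w}. \tag{5.8}$$

*Hence every positive number lies within $O(K^{-1/2})$ of a mass.*

*Proof of (a).* Let $e=K^{-1/2}\sum_jdx_j$. Every state is $\beta+\beta'\wedge e$, where $\beta$ and $\beta'$ are forms on the relative space, and ${\cal Q}$ acts on them separately. The Hodge Laplacian preserves both chamber and degree.

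A convex chamber is contractible, so its only absolute harmonic forms are the constant functions. This gives the two massless states $1$ and $e$ for each $w$. By the Hodge decomposition, the massive states are spanned by quartets $\beta,\ d\beta,\ \beta\wedge e,\ d\beta\wedge e$, with $\beta$ a coexact eigenform of degree $p$.

*Proof of (b).* The chamber $\Omega_1$ consists of the configurations labelled in increasing cyclic order. Any $K$ distinct points have exactly $K$ such labellings, related by cyclic shifts. Restriction therefore identifies the fully permutation-invariant forms on the torus with the cyclically invariant forms on $\Omega_1$.

Symmetrized plane waves are a basis of the former. They are smooth, and invariance under transpositions makes them tangential on every wall. They thus give a complete set of eigenforms, with masses (5.6). Reversing the order treats $w=K-1$.

*Proof of (c), lower bound.* On ${\cal C}$, integration by parts gives $\|{\cal Q}\varphi\|^2=\|\nabla\varphi\|^2$. The boundary term vanishes because on each flat face it pairs a tangential form with a normal one. The identity extends to the whole domain by density.

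Every nonzero eigenvalue is attained on a coexact form. Such a form is orthogonal to the constant forms, which are closed, so its components have mean zero. The eigenvalue is therefore at least the Neumann gap of $\Omega_w$. Comparisons of this kind for convex domains are known [13].

To bound that gap we adapt the sine-weight contraction of Wilson and of Caputo, Labbé and Lacoin [14]. Fix $x_1=0$ and $x_{K+1}=2\pi w$. For $2\le j\le K$, let $E_j$ average over $x_j$ with the other positions fixed. The allowed interval is either $(x_{j-1},x_{j+1})$ or $(x_{j+1}-2\pi,\,x_{j-1}+2\pi)$. In both cases its length is at most $2\pi$, and each neighbor moves exactly one endpoint.

Put $s_j=\sin\big(\pi(j-1)/K\big)$. Suppose $|\partial_if|\le s_i$ for $2\le i\le K$. Then

$$\partial_jE_jf=0,\qquad |\partial_{j\pm1}E_jf|\le s_{j\pm1}+\tfrac12s_j,$$

and the other bounds are unchanged. Since $s_{i-1}+s_{i+1}=2s_i\cos(\pi/K)$, the operator $E=(K-1)^{-1}\sum_jE_j$ contracts this Lipschitz seminorm by the factor

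$$1-\frac{1-\cos(\pi/K)}{K-1}.$$

The operator $E$ is self-adjoint and Lipschitz functions are dense. The same factor therefore bounds its spectrum on functions of mean zero. Let $\langle\cdot\rangle$ denote the uniform average. The Poincaré inequality on an interval then gives

$$\Big(1-\cos\frac\pi K\Big){\rm Var}\,f\le\sum_j\big\langle|f-E_jf|^2\big\rangle\le4\big\langle|\nabla f|^2\big\rangle .$$

Thus $M^2_{\min}\ge\frac K2\sin^2\frac\pi{2K}\ge\frac1{2K}$.

*Proof of (c), upper bound.* Take $w=\lfloor K/2\rfloor$, and set

$$u_j=y_j-\frac{2\pi w}K,\qquad \zeta=e^{2\pi i/K},\qquad f=\Big|\sum_j\zeta^ju_j\Big|^2 .$$

The function $f$ is cyclically invariant, and direct differentiation gives $|\nabla f|^2=8K\sin^2(\pi/K)\,f$. The $u_j$ are bounded and exchangeable and sum to zero. With $\vartheta=\langle u_1^2\rangle$, this gives $\langle f\rangle=K^2\vartheta/(K-1)$.

For $\langle f^2\rangle$, expand $\langle u_iu_ju_ku_l\rangle$ in products of Kronecker deltas, one for each partition of the four indices. The coefficients are bounded. Since $\sum\zeta^j=\sum\zeta^{2j}=0$, only two pairings and the single block survive. The coefficient of a pairing is

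$$\langle u_1^2u_2^2\rangle-2\langle u_1^2u_2u_3\rangle+\langle u_1u_2u_3u_4\rangle=\langle u_1^2u_2^2\rangle+O(1/K),$$

where we used $\sum u_j=0$. Jensen's inequality for $\sum u_j^2$ gives $\langle u_1^2u_2^2\rangle\ge\vartheta^2-O(1/K)$. Hence

$$\langle f^2\rangle\ge2K^2\vartheta^2-O(K),\qquad {\rm Var}\,f\ge K^2\vartheta^2-O(K).$$

The density of $y_1$ is proportional to that of a sum of $K-1$ independent uniform variables, evaluated within a bounded distance of its mean. By the local central limit theorem it becomes uniform on $(0,2\pi)$, so $\vartheta\to\pi^2/3$. The Rayleigh quotient of $f-\langle f\rangle$ is therefore at most $(24+o(1))/K^2$. Multiplying by $K$ gives the bound.

*Proof of (d).* Let

$$F=\sum_{i\ne j}e^{i(x_i-x_j)},\qquad \Phi=F+Q_0F/\sqrt2 .$$

Then $Q_0\Phi=\sqrt2\,\Phi$ and $|\Phi|\le2K^2$. The mean of $|\Phi|^2$ on $\Omega_1$ is $2K(K-1)\ge K^2$.

Evaluate the components of $\Phi$ at $x/w$. This gives a cyclically invariant eigenform $\Phi_w$, with eigenvalue $\sqrt2/w$, on the dilated simplex $w\Omega_1\supset\Omega_w$. It is tangential on the faces $y_j=0$.

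Let $h=\prod_j\rho(y_j)$, where $\rho=1$ for $y\le\pi$, decreases linearly to zero at $2\pi$, and vanishes beyond. Then $h\Phi_w$ lies in the domain of ${\cal Q}$, and $|\nabla h|\le\sqrt K$. The fraction of the simplex on which $h\ne1$ is at most

$$K\Big(1-\frac1{2w}\Big)^{K-1}\le\varepsilon\equiv Ke^{-(K-1)/2w}\le K^{-5}.$$

Consequently

$$\frac{\|({\cal Q}-\sqrt2/w)\,h\Phi_w\|^2}{\|h\Phi_w\|^2}\le\frac{4K^5\varepsilon}{K^2-4K^4\varepsilon}\le8K^3\varepsilon .$$

The spectral theorem gives (5.8). For a prescribed $M_*>0$, choose $w=\lceil\sqrt{2K}/M_*\rceil$. ∎

## VI. Discussion

We have shown that the finiteness asserted in [1] holds nonperturbatively at every $K$, and we have identified the strong-coupling limit of the lower band. The mechanism is the same in both results: the vertex fixes the jump of a wave function where two neighboring partons meet. At finite coupling, Eq. (2.4) removes the one potentially divergent sum. At infinite coupling, Eq. (5.3) turns the wall into a reflecting boundary.

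Several numerical observations now have an analytic counterpart.

- The limiting states lie in ${\cal H}_K$, so their parton number is $K$. Their masses depend only on $K$ and $L$.
- The count $2(K-1)$ of massless states [4,5] is twice the number of chambers.
- Fermion number is sharp in the limit. The two bosonic members of a quartet have $n_F=(0,2)$ for $p=0$ and $n_F=(2,2)$ for $p=1$. These are the pairs in Tables II and III of [1], apart from one entry equal to $0.5$, although those data are at intermediate coupling.

The winding number is not a symmetry of the starting supercharge and appears only in the limit. It resembles the winding number built into the transverse lattice of Harada and Pinsky [6], whose masses also fall as the winding grows. Chains of partons with minimal longitudinal momentum likewise appear in the lattice string of Klebanov and Susskind [15].

Theorem 3 answers, at infinite coupling, the question of accumulation raised in [5,6]. The masses accumulate at zero and at every positive value. A level of fixed index therefore tends to zero mass as $K\to\infty$, and the limiting spectrum has no isolated mass.

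Three questions remain open. First, we have not excluded additional light states whose transverse momenta diverge with $g$, such as clusters bound exactly at threshold. Second, Theorem 3 takes $g\to\infty$ before $K\to\infty$. It says nothing about the opposite order, or about masses of order $g_{YM}^2N_c$. Third, as in [1], the longitudinal zero modes are omitted, and including them may change the spectrum.

## References

[1] J. R. Hiller, S. Pinsky and U. Trittmann, hep-th/0106193.

[2] H.-C. Pauli and S. J. Brodsky, Phys. Rev. D **32**, 1993 (1985).

[3] Y. Matsumura, N. Sakai and T. Sakai, Phys. Rev. D **52**, 2446 (1995).

[4] F. Antonuccio, O. Lunin and S. Pinsky, Phys. Rev. D **59**, 085001 (1999), hep-th/9811083.

[5] P. Haney, J. R. Hiller, O. Lunin, S. Pinsky and U. Trittmann, hep-th/9911243.

[6] M. Harada and S. Pinsky, hep-lat/0303027.

[7] J. Lampart and J. Schmidt, arXiv:1803.00872.

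[8] M. Lienert and L. Nickel, arXiv:1808.04192; J. Schmidt, S. Teufel and R. Tumulka, arXiv:1811.02947.

[9] M. Reed and B. Simon, *Methods of Modern Mathematical Physics I*, Sec. VIII.7.

[10] J. E. Osborn, Math. Comp. **29**, 712 (1975).

[11] E. Witten, J. Diff. Geom. **17**, 661 (1982).

[12] M. Mitrea, Forum Math. **13**, 531 (2001).

[13] P. Guerini and A. Savo, Trans. Amer. Math. Soc. **356**, 319 (2004); D. Pauly, Math. Z. **293**, 957 (2019).

[14] D. B. Wilson, Ann. Appl. Probab. **14**, 274 (2004); P. Caputo, C. Labbé and H. Lacoin, arXiv:1904.01088 and arXiv:2007.10108.

[15] I. Klebanov and L. Susskind, Nucl. Phys. B **309**, 175 (1988).
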